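\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tP}{\widetilde P}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathbf T}
\newcommand{\nn}{\mathsf n}

\begin{document}

\begin{center}{\Large\bf Occupation numbers and the exclusion principle for anyon statistics}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
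\noindent
Let $q=e^{i\theta}$, $0<\theta<\pi$, and let $a^+(h)$, $a^-(h)$ be the creation and annihilation operators of a unit vector $h\in L^2(\R^d)$ in the anyon Fock space with exchange phase $q$. The operator $a^+(h)a^-(h)$ counts the particles in the state $h$. For $n$ bosons its spectrum is $\{0,1,\dots,n\}$, and for fermions it is $\{0,1\}$. We find this spectrum for anyons. For every $q$, its nonzero points are the nonzero numbers $1-2\sin\theta\,P'(0)$, where $P$ is a polynomial of degree less than $n$ such that $P(0)=1$ and $(e^{iz}P(\bar qz)+qP(qz))/P(z)$ is entire. Next, we prove an exact exclusion principle for $q=e^{2\pi i/p}$, $p\ge3$, a family which contains the semion and the Laughlin quasi-hole statistics. The largest occupation number of $n$ anyons is $1+2\sin\theta\sum_{j<n}k_j^{-1}$, where $(k_j)$ is the unique positive solution of an explicit system of equations. As $n\to\infty$, the rescaled $k_j$ converge to the energy levels of an anharmonic oscillator. This gives the asymptotics $Cn^{1-2/p}$ of the largest occupation number, with $C$ a product of Gamma functions.
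}

\section{Introduction}

The Bose and Fermi statistics can be told apart in two ways. One may look at the sign which appears when two particles are exchanged, or one may ask how many particles can share the same state. The second question concerns the {\it occupation number operator}
$$\mathcal N(h):=a^+(h)a^-(h),\qquad \|h\|=1.$$
The canonical (anti)commutation relations determine its spectrum at once. The same is true of the deformed relations $a^-(h)a^+(h)-qa^+(h)a^-(h)=1$, $-1<q<1$, whose Fock representation was constructed in 1991 by Bo\.zejko and Speicher \cite{BS}.

For anyons, the exchange sign is replaced by a phase $q=e^{i\theta}$. Their second quantization is due to Liguori and Mintchev \cite{LM} and to Goldin and Sharp \cite{GS}. The creation and annihilation operators at points of $\R^d$ satisfy
\begin{equation}\label{acr}
\partial_s\partial_t^\dag=Q(s,t)\partial_t^\dag\partial_s+\delta(s,t),\qquad
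\partial_s^\dag\partial_t^\dag=Q(t,s)\partial_t^\dag\partial_s^\dag ,
\end{equation}
where $Q(s,t)=q$ for $s<t$, $Q(s,t)=\bar q$ for $s>t$, and points are ordered by their first coordinates. Since $Q$ is not constant, smearing \eqref{acr} with $h$ does not give a closed relation between $a^+(h)$ and $a^-(h)$. Thus the exchange rule does not say directly what the occupation numbers are.

Goldin and Majid \cite{GM} showed that $a^+(h)^p=0$ if $q\ne1$ and $q^p=1$. For $p=2$ this is Pauli's principle, and it suggests that the occupation numbers might stay bounded for every $p$. Liguori and Mintchev \cite{LM} characterized the statistics for which $\|a^+(h)\|\le\|h\|$. In their study of anyon white noise and L\'evy processes, Bo\.zejko, Lytvynov and Wysocza\'nski \cite[Section~3]{BLW} proved that this inequality fails for every $q\neq-1$. They also found that, for an indicator function $h$ and $q\ne1$, the operator $a^+(h)$ is bounded on the span of the vectors $a^+(h)^n\Omega$, and they left its boundedness on the Fock space open. In physics, expectations of $\mathcal N(h)$ have been computed in particular states, notably in ground states of impenetrable anyons, where they grow as a fractional power of the number of particles \cite{SC,MPC}. Exclusion has also been measured through the kinetic energy \cite{LS}.

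The aim of this paper is to determine the occupation numbers of anyons. It turns out that $\mathcal N(h)$ belongs to a completely integrable system. In Sections~\ref{sec:occ} and~\ref{sec:chain}, we reduce the problem to an interval and approximate it by finite XXZ chains. In Section~\ref{sec:spec}, we prove that, for every $q=e^{i\theta}$ with $0<\theta<\pi$, the spectrum of $\mathcal N(h)$ on the $n$-particle space is
$$\{0\}\cup\Big\{1-2\sin\theta\,P'(0)\ \Big|\ \deg P<n,\ P(0)=1,\ \frac{e^{iz}P(\bar qz)+qP(qz)}{P(z)}\text{ is entire}\Big\}$$
(Theorem~\ref{thm:spec}). This set is countable. On the whole Fock space, however, the spectrum contains $[1,\infty)$. In particular, the anyon creation operators are unbounded, even when they are nilpotent.

The eigenfunctions which we obtain are the Bethe wave functions of the Bose gas with derivative $\delta$-interaction \cite{Gutkin,BB}, see also \cite{BGK} for an anyon version of that gas. There the interaction is prescribed. Here there is no Hamiltonian, and the same functions are produced by the statistics alone. We have not found this connection in the literature.

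An exclusion principle asks for the top of the spectrum. The polynomials $P$ may have complex zeros in complicated arrangements, so the top cannot be read off from the above formula. In Sections~\ref{sec:pairs} and~\ref{sec:excl}, we find it for
$$q=e^{2\pi i/p},\qquad p=3,4,5,\dots$$
This family contains the semions ($q=i$) and all the Laughlin quasi-hole statistics $q=e^{i\pi/m}$, $m\ge2$. We prove (Theorem~\ref{thm:excl}) that the largest occupation number of $n$ anyons is exactly
\begin{equation}\label{Mn}
\mathsf M_n:=1+2\sin\theta\sum_{j=1}^{n-1}\frac1{k_j},
\end{equation}
where $k_1,\dots,k_{n-1}$ is the unique positive solution of
\begin{equation}\label{sea}
k_j+2\sum_{i=1}^{n-1}\arg\big(1-\bar q\,k_j/k_i\big)=(2j-1)\pi+\theta,\qquad j=1,\dots,n-1.
\end{equation}
The proof does not use the string hypothesis. Its idea is that, for these $q$, a positive zero of $P$ acts on the other zeros as an additional site of the chain, and this site carries a positive definite inner product. So we may turn all positive zeros into sites. We then vary the boundary condition. Positivity makes this deformation monotone, and shows that the other zeros can only lower the eigenvalue.

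In the final Section~\ref{sec:large}, we prove that, for every $\kappa=\theta/\pi\in(0,1)$,
$$\mathsf M_n\sim C_\kappa\,n^{1-\kappa},$$
with an explicit constant $C_\kappa$ (Theorem~\ref{thm:asym}). For example, the largest occupation number is asymptotic to about $1.32\,n^{1/2}$ for semions, and to about $1.36\,n^{2/3}$ for $q=e^{i\pi/3}$. The constant comes from the energy levels of the oscillator $-\frac{d^2}{dx^2}+x^{4/\kappa-2}+\frac3{4x^2}$. That these levels solve Bethe equations was discovered by Voros \cite{Voros}, Dorey and Tateo \cite{DT}, and Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}. See \cite{Avila,CM} for the analysis of the positive solutions of such equations.

Let us stress that, for $q$ outside the above family, we prove that $\mathsf M_n$ is an eigenvalue, but we do not prove that it is the largest one.

\section{Occupation number operator}\label{sec:occ}

We fix $\theta\in(0,\pi)$ and write $q^s:=e^{is\theta}$. (Negative $\theta$ are covered by complex conjugation.) For a polynomial $P$, we denote $\bar P(z):=\overline{P(\bar z)}$.

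A $Q$-symmetric function of $n$ variables is determined by its values for $t_1<\dots<t_n$. Restricting to this set and multiplying by $n!$, we identify the $n$-particle subspace of the anyon Fock space of \cite{BLW} with
$$\mathcal F_n:=L^2\big(\{(t_1,\dots,t_n)\in(\R^d)^n\mid t_1<\dots<t_n\}\big).$$
For $h\in L^2(\R^d)$, the creation operator $a^+(h):\mathcal F_n\to\mathcal F_{n+1}$ then becomes
\begin{equation}\label{crea}
(a^+(h)g)(t_1,\dots,t_{n+1})=\sum_{j=1}^{n+1}q^{j-1}h(t_j)\,g(t_1,\dots,\check t_j,\dots,t_{n+1}),
\end{equation}
where $\check t_j$ is omitted, and $a^-(h)$ is its adjoint. The norm of \eqref{crea} is at most $\sqrt{n+1}\,\|h\|$.

Let $\mathcal W_N:=L^2(\{0<s_1<\dots<s_N<1\})$, and let $E:\mathcal W_N\to\mathcal W_{N+1}$ be given by \eqref{crea} with $h=1$.

\begin{proposition}\label{prop:red}
For each unit vector $h$, the spectrum of $\mathcal N(h)$ on $\mathcal F_n$ is the union of $\{0\}$ and the spectra of $E^*E$ on $\mathcal W_0,\dots,\mathcal W_{n-1}$.
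\end{proposition}

\begin{proof}
On $\mathcal F_n$, the operator $\mathcal N(h)$ is norm continuous in $h$. So we may assume that $h$ has compact support. Write $L^2(\R^d)=L^2(\R;\mathfrak h)$ with $\mathfrak h=L^2(\R^{d-1})$, or $\mathfrak h=\C$ if $d=1$. At each $s\in\R$, decompose $\mathfrak h=\C h(s)\oplus h(s)^\perp$, and call a particle active or passive according to the summand in which it lies. The operators $a^\pm(h)$ do not change the passive particles.

Fix $m$ passive particles, with first coordinates $y_1,\dots,y_m$. The active ones are described by functions of ordered real variables, with the measure $\|h(s)\|^2ds$ in each variable. On these functions, $a^+(h)$ acts by \eqref{crea} with $h$ replaced by $\chi(s):=q^{\#\{i\mid y_i<s\}}$. Conjugation by $\prod_j\chi(s_j)$ removes $\chi$, and the change of variable $s\mapsto\int_{-\infty}^s\|h(r)\|^2dr$ turns the operator into $E$. Hence $\mathcal N(h)$ is a direct sum, over $m=0,\dots,n$, of nonzero multiples of $EE^*$ on $\mathcal W_{n-m}$. The summand $m=n$ is zero. Finally, $EE^*$ on $\mathcal W_{N+1}$ and $E^*E$ on $\mathcal W_N$ have the same nonzero spectrum.
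\end{proof}

We put
$$f(z,k):=\frac{q^{1/2}k-q^{-1/2}z}{k-z}.$$
For distinct complex numbers $K=\{k_1,\dots,k_N\}$, we define the {\it Bethe function}
$$\Psi_K(s_1,\dots,s_N):=\sum_{\sigma\in S_N}\ \prod_{i<j}f(k_{\sigma(j)},k_{\sigma(i)})\,\exp\Big(i\sum_jk_{\sigma(j)}s_j\Big).$$

\begin{lemma}\label{lem:nonzero}
$\Psi_K$ extends to an entire function of $k_1,\dots,k_N$. If $k_i\ne qk_j$ for all $i\neq j$, then $\Psi_K\ne0$.
\end{lemma}

\begin{proof}
With $\mathrm D_j:=-i\,\partial/\partial s_j$, we have
$$\Psi_K=\prod_{i<j}\big(q^{1/2}\mathrm D_i-q^{-1/2}\mathrm D_j\big)\ \frac{\det(e^{ik_as_b})_{a,b}}{\prod_{i<j}(k_i-k_j)}.$$
The quotient is entire in $K$. For each $K$, it is a nonzero exponential polynomial whose frequencies are permutations of $K$. The symbol of the differential operator does not vanish at these frequencies, so the operator is injective on such exponential polynomials.
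\end{proof}

\section{Anyon chains and Bethe vectors}\label{sec:chain}

We denote $[n]:=\sin(n\theta/2)/\sin(\theta/2)$ and $c:=(2\sin(\theta/2))^{1/2}$.

\begin{definition}
Let $\alpha\in\C$ and $\mu_n:=2[n+1]\im(\alpha q^{n/2})$. We say that $\alpha$ is a {\it site of capacity} $\ell\ge1$ if $\mu_0,\dots,\mu_{\ell-1}>0$ and $\mu_\ell=0$. To a site we attach the Hilbert space with orthonormal basis $|0\rangle,\dots,|\ell\rangle$, the operators $\nn|n\rangle=n|n\rangle$ and $b^*|n\rangle=\sqrt{\mu_n}\,|n+1\rangle$, and the matrix
$$\mathcal L(z):=\begin{pmatrix}q^{\nn/2}-\bar\alpha zq^{-\nn/2}&c\,b^*\\ cz\,b&q^{-\nn/2}-\alpha zq^{\nn/2}\end{pmatrix}.$$
A {\it chain} is the tensor product $V$ of the spaces of sites $\alpha_1,\dots,\alpha_L$, together with the operators $A,B,C,D$ defined by
$$\begin{pmatrix}A(z)&B(z)\\C(z)&D(z)\end{pmatrix}:=\mathcal L_1(z)\cdots\mathcal L_L(z).$$
\end{definition}

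Write $\alpha=-yq^{-s}$ with $y>0$, $s\in\R$, and put $yz=-e^{2v}$. Then $\mu_n=c^2y[n+1][2s-n]$. Up to a scalar factor, a constant diagonal factor and conjugation by a diagonal matrix, $\mathcal L(z)$ is the spin $s$ Lax operator of the XXZ chain, with diagonal entries $\sinh(v\pm\frac{i\theta}2(s-\nn))$. So $A,B,C,D$ satisfy the six-vertex Yang--Baxter relations. In our normalization, the operators $B(z)$ commute, and
\begin{align*}
A(z)B(k)&=f(z,k)B(k)A(z)+g(z,k)B(z)A(k),\\
D(z)B(k)&=f(k,z)B(k)D(z)-g(z,k)B(z)D(k),
\end{align*}
where $g(z,k):=q^{1/2}-f(z,k)$. The relations $A(z)^*=D(\bar z)$ and $C(z)=zB(\bar z)^*$ hold for one site, and hence for every chain.

The vacuum $\Omega:=|0\rangle\otimes\dots\otimes|0\rangle$ is annihilated by $C(z)$. It is an eigenvector of $A(z)$ and $D(z)$ with eigenvalues
$$A_0(z):=\prod_l(1-\bar\alpha_lz),\qquad D_0(z):=\prod_l(1-\alpha_lz).$$
Let $V^{(N)}$ be the subspace where $\sum_l\nn_l=N$. For a multiset $K=\{k_1,\dots,k_N\}$, the {\it Bethe vector} is $\psi_K:=B(k_1)\cdots B(k_N)\Omega\in V^{(N)}$. If $0\notin K$, we associate with $K$ the polynomial $P(z):=\prod_j(1-z/k_j)$. Given a {\it twist} $\tau\ne0$ and a square root of it, we define the transfer matrix on $V^{(N)}$ and a rational function by
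\begin{align}
\T(z)&:=\tau^{-1/2}q^{-N/2}A(z)+\tau^{1/2}q^{N/2}D(z),\notag\\
\Lambda(z)&:=\frac{\tau^{-1/2}A_0(z)P(\bar qz)+\tau^{1/2}D_0(z)P(qz)}{P(z)}.\label{Lam}
\end{align}
If $|\tau|=1$ and $x$ is real, then $\T(x)$ is self-adjoint. We will use three standard consequences of the Yang--Baxter relations, see \cite{Korepin,IK} or \cite[Chapters~VII and~IX]{KBI}.

\begin{proposition}[Algebraic Bethe ansatz]\label{prop:aba}
Let $k_1,\dots,k_N$ be distinct and nonzero.

{\rm(i)} We have
$$(\T(z)-\Lambda(z))\psi_K=\sum_j\frac{z\operatorname{Res}_{k_j}\Lambda}{k_j(k_j-z)}\,B(z)\psi_{K\setminus k_j}.$$

{\rm(ii)} The norm $\|\psi_K\|$ depends on the chain only through $A_0$ and $D_0$. In particular, it does not depend on the order of the sites.

{\rm(iii)} If $V=V'\otimes V''$ is a product of two chains, then
$$\psi_K=\sum_{K=I\sqcup J}\ \prod_{k\in J}A_0'(k)\prod_{k'\in I}D_0''(k')\prod_{k\in J,\,k'\in I}f(k,k')\ \psi_I'\otimes\psi_J'',$$
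where the primes indicate the chain to which an object belongs.
\end{proposition}

For distinct $k_j$, the function $\Lambda$ is a polynomial if and only if the {\it Bethe equations} hold:
\begin{equation}\label{bethe}
A_0(k_j)\prod_{i\ne j}f(k_j,k_i)=\tau q^N D_0(k_j)\prod_{i\neq j}f(k_i,k_j),\qquad j=1,\dots,N.
\end{equation}
In this case $\T(z)\psi_K=\Lambda(z)\psi_K$. The following identity will be the source of our monotonicity statements.

\begin{lemma}\label{lem:transport}
Let $V=V'\otimes V''$, where $V''$ is a single site $\alpha$. Let $K$ be a solution of \eqref{bethe} with distinct nonzero elements, such that both sides of each equation are nonzero. Write $\psi_K=\sum_n\psi^{(n)}\otimes|n\rangle$. Then
$$\sum_n\|\psi^{(n)}\|^2=\left|\frac{P(1/\bar\alpha)}{P(1/\alpha)}\right|^2\sum_n|\tau|^{-2n}\|\psi^{(n)}\|^2.$$
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:aba}(iii) to $V'\otimes V''$ and to $V''\otimes V'$, and compare the coefficients of $\psi_I'$ times $\psi_J''$. Multiplying \eqref{bethe} over $k_j\in J$, we see that the second coefficient equals the first one times
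$$(\tau q^N)^{-|J|}\prod_{k\in K}\frac{1-\bar\alpha k}{1-\alpha k}.$$
The last product has modulus $|P(1/\bar\alpha)/P(1/\alpha)|$. By Proposition~\ref{prop:aba}(ii), the two vectors have the same norm.
\end{proof}

\begin{definition}
Let either $\ell=1$, or $\theta=2\pi/p$ and $\ell=p-2$. Put $\delta:=\pi-\ell\theta/2$. The {\it standard chain} of capacity $\ell$ with distinct {\it positions} $u_1,\dots,u_L>0$ has the sites $\alpha_l=e^{i\delta}/u_l$. We call it {\it dilute} if $u_l=2L\sin\delta+l/L$.
\end{definition}

With $\xi_l:=e^{i\delta}u_l$, the zeros of $A_0$ are the $\xi_l$, and those of $D_0$ are the $q^\ell\xi_l$. A {\it string configuration} is a set
\begin{equation}\label{string}
K=\{q^m\xi_l\mid 1\le l\le L,\ 0\le m<n_l\},\qquad 0\le n_l\le\ell,\quad\sum_ln_l=N.
\end{equation}
The idea of the next lemma goes back to Tarasov and Varchenko \cite{TV}.

\begin{lemma}\label{lem:strings}
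For small $\tau$, the equations \eqref{bethe} of a standard chain have exactly one solution near each string configuration, and this solution is nondegenerate. For small $\tau\neq0$, the corresponding Bethe vectors form a basis of $V^{(N)}$. Moreover, the numbers $k/q^m$, where $k$ is the element near $q^m\xi_l$ and $0\le m<n_l$, are then different from each other and from $\xi_l$.
\end{lemma}

\begin{proof}
Let $k_0,\dots,k_{n-1}$ be the variables near one string $\xi,q\xi,\dots,q^{n-1}\xi$. Use the coordinates $\eta_0:=k_0-\xi$ and $\eta_m:=k_m-qk_{m-1}$, and put $\eta_n:=1$. The numbers $1,q,\dots,q^\ell$ are distinct, and different strings lie on different circles. Hence \eqref{bethe} takes the form $\eta_m=\tau h_m\eta_{m+1}$, where the functions $h_m$ are holomorphic and nonzero near \eqref{string}. The implicit function theorem gives the first statement. It also shows that $\eta_m$ has the exact order $\tau^{n-m}$, which implies the last statement.

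Now let $\tau=0$, and apply Proposition~\ref{prop:aba}(iii) with $V'$ the first site. We have $A_0'(\xi_1)=0$ and $f(qk,k)=0$. So only the sets $I$ which contain the first string contribute, and the set $I$ equal to this string has a nonzero coefficient. By induction on $L$, the component of $\psi_K$ along $|n_1\rangle\otimes\dots\otimes|n_L\rangle$ is nonzero. As $\tau\to0$, the eigenvalue $\tau^{1/2}\Lambda(z)$ tends to $\prod_l(1-z/(q^{n_l}\xi_l))$, and these polynomials are distinct. So, for small $\tau\ne0$, we have $\dim V^{(N)}$ linearly independent eigenvectors.
\end{proof}

We now pass to the continuum. For the dilute chains, as $L\to\infty$,
\begin{equation}\label{limAD}
A_0(z)\to e^{(i-\gamma)z},\qquad D_0(z)\to e^{-\gamma z},\qquad\gamma:=\tfrac12(\cot\delta+i),
\end{equation}
locally uniformly. Define a partial isometry $J_L:V^{(N)}\to\mathcal W_N$ as follows. The basis vector with one particle at each of the sites $l_1<\dots<l_N$ is sent to $L^{N/2}$ times the indicator of the cube $\prod_j((l_j-1)/L,\,l_j/L)$. The other basis vectors are sent to $0$. For $\ell=1$, $J_L$ is an isometry.

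\begin{lemma}\label{lem:limit}
{\rm(i)} For the dilute chains, $J_L\psi_K\to c^Ne^{-\gamma\sum_jk_j}\Psi_K$, locally uniformly in $K\in\C^N$.

{\rm(ii)} Let $\ell=1$ and $E_L:=\sum_lq^{\nn_1+\dots+\nn_{l-1}}b_l^*$. For the dilute chains, $J_LE_L^*E_LJ_L^*\to E^*E$ strongly. If $\tau^{1/2}=q^{1/2}$, then
\begin{equation}\label{Tprime}
\T(0)=2\cos(\theta/2),\qquad\T'(0)=c^2E_L^*E_L+2\cos\theta\sum_lu_l^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
(i) At every site, $\mu_0=L^{-1}(1+O(L^{-1}))$. For distinct $k_j$, Proposition~\ref{prop:aba}(iii) shows that the component of $\psi_K$ with particles at $l_1<\dots<l_N$ is $(c/\sqrt L)^N(1+O(L^{-1}))$ times
$$\sum_{\sigma\in S_N}\prod_{i<j}f(k_{\sigma(j)},k_{\sigma(i)})\prod_j\Big(\prod_{l<l_j}(1-\bar\alpha_lk_{\sigma(j)})\prod_{l>l_j}(1-\alpha_lk_{\sigma(j)})\Big).$$
As $l_j/L\to s_j$, the last bracket tends to $\exp((is_j-\gamma)k_{\sigma(j)})$. This proves the claim away from the diagonals $k_i=k_j$. Cauchy's formula on a torus with distinct radii extends it to all $K$.

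(ii) The operator $J_LE_LJ_L^*$ is the compression of \eqref{crea}, with a step function $h=1+O(L^{-1})$, by the projections $J_LJ_L^*$. These projections tend strongly to $1$, which gives the convergence. Next, put $S:=\sum_{i<j}\bar q^{\,\nn_{i+1}+\dots+\nn_{j-1}}b_i^*b_j$. Multiplying out, and using $\alpha_l=-q^{-1/2}/u_l$, we get
$$E_L^*E_L=c^2\sum_l\frac{1-\nn_l}{u_l}+\bar qS+qS^*,\qquad q^{-(N+1)/2}A'(0)=\sum_l\frac{\bar q^{\,\nn_l}}{u_l}+c^2\bar qS.$$
Since $D'(0)=A'(0)^*$ and $2\cos(n\theta)=2\cos\theta+c^4(1-n)$ for $n=0,1$, the formula for $\T'(0)$ follows. The formula for $\T(0)$ is clear.
\end{proof}

\section{Spectrum of the occupation number operator}\label{sec:spec}

\begin{definition}
A polynomial $P$ with $P(0)=1$ is a {\it Baxter polynomial} if
$$\big(e^{iz}P(\bar qz)+qP(qz)\big)/P(z)$$
is an entire function. We then put $\lambda(P):=1-2\sin\theta\,P'(0)$. A polynomial $P$ is {\it reduced} if $P(z)$ and $P(qz)$ are coprime.
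\end{definition}

If a Baxter polynomial vanishes at $k$ and $qk$, then it vanishes at $\bar qk$, and so at all $q^{-m}k$. In this case $q$ has a finite order $p\ge3$, and $P$ is divisible by $1-(z/k)^p$. (Such factors are the complete strings of \cite{FM}.) The quotient is a Baxter polynomial with the same $\lambda$. Thus every value $\lambda(P)$ comes from a reduced Baxter polynomial of at most the same degree.

\begin{theorem}[Occupation numbers]\label{thm:spec}
Let $0<\theta<\pi$ and $\|h\|=1$. The spectrum of $\mathcal N(h)$ on $\mathcal F_n$ is
$$\{0\}\cup\{\lambda(P)\mid P\text{ is a Baxter polynomial},\ \deg P<n\}.$$
This set is countable, so $\mathcal N(h)$ has an orthonormal basis of eigenvectors. Each reduced Baxter polynomial $P$ is real, and if $K$ is the multiset of its zeros, then $E^*E\Psi_K=\lambda(P)\Psi_K$. Different reduced Baxter polynomials of the same degree give orthogonal functions $\Psi_K$.
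\end{theorem}

\begin{proof}
We use the dilute chains of capacity $1$, with $\tau^{1/2}=q^{1/2}$. The limits in \eqref{limAD} are then $A_\infty(z)=\exp(q^{1/2}z/c^2)$ and $D_\infty(z)=\exp(q^{-1/2}z/c^2)$, and $\sum_lu_l^{-1}\to c^{-2}$.

{\it Step 1.} Let $P$ be a reduced Baxter polynomial of degree $N$. As $L\to\infty$, the function \eqref{Lam} converges, away from $K$, to the entire function
$$\Lambda_\infty(z)=q^{-1/2}D_\infty(z)\,\frac{e^{iz}P(\bar qz)+qP(qz)}{P(z)},\qquad\Lambda_\infty'(0)=c^2\lambda(P)+2c^{-2}\cos\theta .$$
Let $K(y)$ be the multiset of zeros of $w\mapsto(P(w)-P(y))/(w-y)$. Since $\psi_{K(y)}$ is a symmetric polynomial in these zeros, it is a polynomial in $y$. For small $z$, Proposition~\ref{prop:aba}(i) can be written as
$$(\T(z)-\Lambda(z))\psi_K=\frac1{2\pi i}\oint\frac{z\Lambda(y)}{y(y-z)}\,B(z)\psi_{K(y)}\,dy,$$
where the contour surrounds $K$ but not $0$ or $z$. By continuity, this also holds when $P$ has multiple zeros. The integral vanishes if $\Lambda$ is replaced by $\Lambda_\infty$, and the vectors under it are bounded by Lemma~\ref{lem:limit}(i). Therefore
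\begin{equation}\label{approx}
\|(\T(z)-\Lambda_\infty(z))\psi_K\|\to0\quad\text{uniformly for small }z.
\end{equation}
By Lemmas~\ref{lem:nonzero} and~\ref{lem:limit}, $J_L\psi_K$ converges to a nonzero multiple of $\Psi_K\neq0$. Differentiating \eqref{approx} at $z=0$ and using \eqref{Tprime}, we get $E^*E\Psi_K=\lambda(P)\Psi_K$.

Since $\T(x)$ is self-adjoint for real $x$, \eqref{approx} shows that $\Lambda_\infty$ is real on the real line. So $\bar P$ gives the same function $\Lambda_\infty$. As $e^{iz}$ is not rational, $\Lambda_\infty$ determines $P(qz)/P(z)$, and this fraction determines the reduced polynomial $P$. Hence $\bar P=P$. For the same reason, different reduced polynomials have different $\Lambda_\infty$, and then \eqref{approx} shows that their Bethe functions are orthogonal. As $\mathcal W_N$ is separable, there are only countably many reduced Baxter polynomials.

{\it Step 2.} Fix $L$ and $N\le L$. Consider the pairs $(\tau^{1/2},\zeta)\in(\C\setminus\{0\})\times\C$ for which there exist a polynomial $P\ne0$ of degree at most $N$, and a polynomial $\Lambda=\tau^{1/2}+\tau^{-1/2}+\zeta z+O(z^2)$ of degree at most $L$, satisfying \eqref{Lam}. Here we do not require $P(0)=1$. For given $P$, the existence of $\Lambda$ is a rank condition, and $P$ runs over a projective space. So these pairs form a Zariski closed set. By Lemma~\ref{lem:strings}, for small $\tau$ this set contains all $(\tau^{1/2},\zeta)$ such that $\zeta$ is an eigenvalue of $\T'(0)$. Each component of the curve $\det(\zeta-\T'(0))=0$ has points with small $\tau$. Hence the same holds for every $\tau$, and in particular for $\tau^{1/2}=q^{1/2}$.

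{\it Step 3.} Let $\lambda\ne0$ be in the spectrum of $E^*E$ on $\mathcal W_N$. By the strong convergence in Lemma~\ref{lem:limit}(ii), $\lambda$ is a limit of eigenvalues of $E_L^*E_L$. Take the corresponding polynomials $P_L,\Lambda_L$ from Step~2. After normalizing and passing to a subsequence, $P_L\to z^mP$, where $P(0)=1$ and $\deg P\le N$. By \eqref{Lam} and the maximum principle, $\Lambda_L$ converges locally uniformly to an entire function $\Lambda_*$, and
\begin{gather*}
\Lambda_*(z)P(z)=q^{-m-1/2}A_\infty(z)P(\bar qz)+q^{m+1/2}D_\infty(z)P(qz),\\
\Lambda_*(0)=2\cos(\theta/2),\qquad\Lambda_*'(0)=c^2\lambda+2c^{-2}\cos\theta .
\end{gather*}
Setting $z=0$ gives $q^{m+1/2}=q^{\pm1/2}$. With the lower sign, differentiation gives $\Lambda_*'(0)=2c^{-2}\cos\theta$, that is, $\lambda=0$. So the upper sign holds, $P$ is a Baxter polynomial, and $\lambda=\lambda(P)$. Proposition~\ref{prop:red} completes the proof.
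\end{proof}

\begin{example}
The polynomial $1-z/k$ is a Baxter polynomial if and only if $e^{ik}=q^2$. So the occupation numbers of two anyons are $0$, $1$ and
$$1+\frac{\sin\theta}{\theta+\pi m},\qquad m\in\Z.$$
\end{example}

Let us now construct the Baxter polynomials with positive zeros. We denote
$$\Phi(y):=2\arg(1-\bar qy),\qquad\Phi'(y)=\frac{2\sin\theta}{1-2y\cos\theta+y^2},\qquad y\ge0 .$$
The function $\Phi$ increases from $0$ to $2(\pi-\theta)$. It satisfies $\Phi(y)+\Phi(1/y)=2(\pi-\theta)$, and $\Phi(y)/y$ is bounded.

\begin{proposition}\label{prop:positive}
Let $1\le m_1<\dots<m_N$ be integers. The system
\begin{equation}\label{logbethe}
k_j+\sum_{i=1}^N\Phi(k_j/k_i)=(2m_j-1)\pi+\theta,\qquad j=1,\dots,N,
\end{equation}
has a unique positive solution. We have $k_1<\dots<k_N$, and $\prod_j(1-z/k_j)$ is a reduced Baxter polynomial. If $r\le N$ and positive numbers $\beta,x_1,\dots,x_r$ satisfy
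$$\beta x_j+\sum_{i=1}^r\Phi(x_j/x_i)\ge(2m_j-1)\pi+\theta,\qquad j=1,\dots,r,$$
then $\beta x_j\ge k_j$ for $j=1,\dots,r$.
\end{proposition}

\begin{proof}
We use the variational argument of Yang and Yang \cite{YY}. Let $\Xi$ be an even function with $\Xi'(y)=\Phi(e^y)-(\pi-\theta)$. In the variables $y_j=\log k_j$, \eqref{logbethe} describes the critical points of the strictly convex function
$$\sum_je^{y_j}+\sum_{i<j}\Xi(y_j-y_i)-\sum_j\big((2m_j-1)\pi+\theta-N(\pi-\theta)\big)y_j .$$
We have $\Xi(y)\ge(\pi-\theta)y-\text{const}$. So, up to a constant, this function is at least $\sum_j\big(e^{y_j}-(2\pi(m_j-j)+2j\theta)y_j\big)$, and it attains its minimum. The $k_j$ increase because $x+\sum_i\Phi(x/k_i)$ increases in $x$. Exponentiating \eqref{logbethe} gives $e^{ik_j}P(\bar qk_j)=-qP(qk_j)$.

For the last statement, choose $j\le r$ which minimizes $x_j/k_j$. Then $x_j/x_i\le k_j/k_i$ for all $i\le r$. Comparing the $j$-th inequality with \eqref{logbethe}, we get $\beta x_j\ge k_j$. So the minimum of $\beta x_j/k_j$ is at least $1$.
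\end{proof}

We denote by $k_j^{(N)}$ the solution with $m_j=j$. Thus the solution of \eqref{sea} is $k_j^{(n-1)}$, and the number $\mathsf M_n$ in \eqref{Mn} is in the spectrum of $\mathcal N(h)$ on $\mathcal F_n$. By the last statement of Proposition~\ref{prop:positive}, $\mathsf M_n$ increases with $n$.

\begin{corollary}
For $0<\theta<\pi$ and $\|h\|=1$, the spectrum of $\mathcal N(h)$ on the anyon Fock space contains $[1,\infty)$. In particular, $a^+(h)$ and $a^-(h)$ are unbounded.
\end{corollary}

\begin{proof}
Fix $m\ge1$, and let $\lambda_N$ be the eigenvalue given by \eqref{logbethe} with $m_j=m+j$. We have $\lambda_0=1$. Since $k_j\le2\pi(m+j)$, we have $\lambda_N\to\infty$. The largest root is at least $2\pi m$, so it contributes at most $Ck_j/m$ to the $j$-th equation, where $C$ depends only on $\theta$. Apply the last statement of Proposition~\ref{prop:positive} to the other roots, with $\beta=1+C/m$. This gives $\lambda_{N+1}\le(1+C'/m)\lambda_N$. As $m$ is arbitrary, these eigenvalues are dense in $[1,\infty)$.
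\end{proof}

\section{Bethe pairs at a root of unity}\label{sec:pairs}

In this section and the next one, $\theta=2\pi/p$ with $p\ge3$, and we work with standard chains of capacity $\ell=p-2$. Then $\delta=\theta$, so that
$$A_0(z)=\prod_l(1-\bar qz/u_l),\qquad D_0(z)=\prod_l(1-qz/u_l).$$
We define
$$\Delta(z):=\prod_l\prod_{m=1}^{p-2}\Big(1-\frac z{q^mu_l}\Big),\qquad X(x):=\sum_l\Phi(x/u_l).$$
There is a polynomial $\Delta_0$ such that $\Delta(z)=A_0(z)\Delta_0(z)$ and $\Delta(\bar qz)=D_0(z)\Delta_0(z)$. For $x\ge0$, we have $\Delta(x)\ne0$ and $\Delta(x)/\Delta(\bar qx)=e^{iX(x)}$.

\begin{definition}
Let $\tau^p\ne1$. A {\it Bethe pair} at the twist $\tau$ is a pair of coprime polynomials $P,\tP$ of degrees $N$ and $\ell L-N$, with $P(0)=\tP(0)=1$, which satisfies
\begin{equation}\label{wr}
P(z)\tP(qz)-\tau P(qz)\tP(z)=(1-\tau)\Delta(z).
\end{equation}
We say that $P$ is {\it separated} if its zeros $k_j$ are simple and none of the quotients $k_i/k_j$ ($i\neq j$) and $k_j/u_l$ is a power of $q$.
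\end{definition}

Equation \eqref{wr} is the quantum Wronskian relation, see e.g.\ \cite{PS}. For $\tau\neq0$, $(\tP,P)$ is a Bethe pair at the twist $1/\tau$. We refer to this as the {\it symmetry} of Bethe pairs.

\begin{lemma}\label{lem:alg}
{\rm(i)} If $(P,\tP)$ is a Bethe pair, then
\begin{gather}
P(z)\ \text{ divides }\ A_0(z)P(\bar qz)+\tau D_0(z)P(qz),\label{div}\\
\frac{1-\tau^p}{1-\tau}\,\tP(z)=P(z)\sum_{m=0}^{p-1}\tau^{p-1-m}\frac{\Delta(q^mz)}{P(q^mz)P(q^{m+1}z)}.\label{sum}
\end{gather}

{\rm(ii)} Conversely, let $\tau^p\ne1$, and let $P$ be a reduced polynomial with $P(0)=1$ which is coprime to $\Delta$ and satisfies \eqref{div}. Then \eqref{sum} defines a polynomial $\tP$, and $(P,\tP)$ is a Bethe pair.

{\rm(iii)} Let $(P,\tP)$ be a Bethe pair with $P$ separated, and let $k>0$ be a zero of $P$. Then
$$\frac{P(z)}{1-z/k},\qquad\tP(z)\prod_{m=1}^{p-1}\Big(1-\frac z{q^mk}\Big)$$
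is a Bethe pair at the same twist for the chain with an additional site at the position $k$. Its first polynomial is separated, and its second polynomial has the same positive zeros as $\tP$.
\end{lemma}

\begin{proof}
(i) Since $A_0(z)\Delta(\bar qz)=D_0(z)\Delta(z)$, equation \eqref{wr} gives
$$\tP(z)\big(A_0(z)P(\bar qz)+\tau D_0(z)P(qz)\big)=P(z)\big(\tau A_0(z)\tP(\bar qz)+D_0(z)\tP(qz)\big),$$
and \eqref{div} follows by coprimality. For $w:=\tP/P$, equation \eqref{wr} reads $w(qz)-\tau w(z)=(1-\tau)\Delta(z)/(P(z)P(qz))$. As $q^p=1$ and $\tau^p\neq1$, its unique solution is given by \eqref{sum}.

(ii) For $1\le m\le p-1$ and $y=q^mz$, the terms $m-1$ and $m$ of the sum add up to
$$\tau^{p-1-m}\Delta_0(y)\,\frac{A_0(y)P(\bar qy)+\tau D_0(y)P(qy)}{P(\bar qy)P(y)P(qy)},$$
which is regular at the zeros of $P(y)$. Since $P$ is reduced, at any point these pairs of terms do not overlap. The remaining poles are cancelled by the factor $P(z)$. So $\tP$ is a polynomial, and it satisfies \eqref{wr}. A common zero of $P$ and $\tP$ would be a zero of $\Delta$.

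(iii) Both sides of \eqref{wr} are multiplied by $\prod_{m=1}^{p-2}(1-z/(q^mk))$. The new polynomials are coprime because $P$ is separated.
\end{proof}

We call the operation in (iii) {\it freezing} the zero $k$. (A related correspondence between a Bethe root and a site underlies the lattice supersymmetry of \cite{Hagendorf}.)

We now let the twist vary, and write $\tau=e^{i\varphi}$. We call a Bethe pair {\it regular} if $P$ is separated, its zeros $K$ form a nondegenerate solution of \eqref{bethe}, $\psi_K\ne0$, and the same holds for $\tP$ at the twist $1/\tau$.

\begin{proposition}\label{prop:branch}
Each Bethe pair with $|\tau|=1$ belongs to a family $(P_\varphi,\tP_\varphi)$ of solutions of \eqref{wr}, which we call a {\rm branch}, with the following properties.

{\rm(i)} The coefficients are meromorphic in $\varphi$ near $\R$, real on $\R$, and holomorphic on $\R\setminus\theta\Z$. They have a period $2\pi r$ with $r\in\mathbb N$.

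{\rm(ii)} Outside a discrete set of values of $\varphi$, $(P_\varphi,\tP_\varphi)$ is a regular Bethe pair.

{\rm(iii)} For $x\ge0$, neither $P_\varphi(x)$ nor $\tP_\varphi(x)$ vanishes identically in $\varphi$.

\noindent For a given chain there are finitely many branches.
\end{proposition}

\begin{proof}
Drop the condition of coprimality, and consider the variety of all $(\tau,P,\tP)$ which satisfy \eqref{wr}. It is given by $\ell L$ equations in $\ell L+1$ unknowns. Its projection to $\tau$ is proper over $\{\tau^p\ne1\}$. Indeed, otherwise we could normalize $P$ and $\tP$ and get, in the limit, nonzero polynomials with $P(z)\tP(qz)=\tau P(qz)\tP(z)$. Their lowest terms would give $\tau^p=1$. So each irreducible component through our pair is a curve which maps onto $\{\tau^p\neq1\}$.

Coprimality holds generically on this curve, and so \eqref{div} holds on it for all $\tau^p\ne1$. Take a point of the curve with $\tau=0$. There $P$ divides both $\Delta$ and $A_0(z)P(\bar qz)$, so its zeros form a string configuration. In particular, they are not positive, which gives (iii) for $P$. By Lemma~\ref{lem:strings}, the conditions on $P$ in the definition of regularity hold for small $\tau\ne0$. They are Zariski open, so they hold at all but finitely many points of the curve. By symmetry, the same statements hold for $\tP$.

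At a regular point with $|\tau|=1$, $\Lambda(x)$ is an eigenvalue of the self-adjoint operator $\T(x)$ for real $x$. So $\bar P$ satisfies \eqref{Lam} with the same $\Lambda$. Then $W(z):=P(z)\bar P(qz)-P(qz)\bar P(z)$ satisfies $A_0(z)W(\bar qz)=\tau D_0(z)W(z)$. Since $\tau^p\ne1$, the lowest term shows that $W=0$. As $P$ is reduced, $\bar P=P$. Likewise, $\tP$ is real. Thus, at each real $\varphi_0$, all determinations of the Puiseux series of the coefficients are real for real $\varphi$ near $\varphi_0$. Such series contain only integer powers. Continuing them along $\R$, we get (i) and (ii).
\end{proof}

The next proposition is the place where we use the positivity of the inner product at a site of capacity $p-2$ or $p-1$. The sites of capacity $p-1$ are the $p$-dimensional auxiliary representations known from the theory of the Baxter operator at a root of unity, see e.g.\ \cite{MLP}.

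\begin{proposition}\label{prop:ineq}
Let $(P,\tP)$ be a regular Bethe pair with $0<|\tau|<1$. For each position $u$ of the chain,
\begin{equation}\label{ineq1}
|\tau|^{p-2}\le|P(qu)/P(\bar qu)|\le1 .
\end{equation}
Put $w_j:=A_0(k_j)\prod_{i\ne j}f(k_j,k_i)\,\psi_{K\setminus k_j}$. For each $x>0$ with $P(x)\ne0$,
\begin{equation}\label{ineq2}
\im\frac{P'(x)}{P(x)}\ge\frac{c^2(|\tau|^{-2}-1)}{2\|\psi_K\|^2}\,\Big\|\sum_j\frac{w_j}{x-k_j}\Big\|^2\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:aba}(ii), we may assume that $u$ is the last site. Then \eqref{ineq1} follows from Lemma~\ref{lem:transport}.

For small $\varepsilon>0$, $\alpha=e^{i\varepsilon}/x$ is a site of capacity $p-1$, with $\mu_0=2\sin\varepsilon/x$. Add it at the end of the chain. This multiplies $A_0/D_0$ by a function which tends to $1$ near $K$ as $\varepsilon\to0$. By nondegeneracy, the new Bethe equations have a solution $K_\varepsilon\to K$, with polynomial $P^\varepsilon$. By Proposition~\ref{prop:aba}(iii), the components of the new Bethe vector satisfy
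$$\psi^{(0)}\to\Pi\,\psi_K,\qquad\frac{\psi^{(1)}}{c\sqrt{\mu_0}}\to\Pi\sum_j\frac{xw_j}{x-k_j},\qquad\psi^{(n)}\to0\quad(n\ge1),$$
where $\Pi:=\prod_j(1-k_j/x)\ne0$. Lemma~\ref{lem:transport} gives
$$\left|\frac{P^\varepsilon(xe^{-i\varepsilon})}{P^\varepsilon(xe^{i\varepsilon})}\right|^2-1\ge(|\tau|^{-2}-1)\frac{\|\psi^{(1)}\|^2}{\sum_n\|\psi^{(n)}\|^2}.$$
The left hand side is $4\varepsilon x\im(P'(x)/P(x))+o(\varepsilon)$. Dividing by $4\varepsilon x$ and letting $\varepsilon\to0$, we get \eqref{ineq2}.
\end{proof}

Fix a branch. For a position $u$, the function $P_\varphi(\bar qu)/P_\varphi(qu)$ is meromorphic, and it has modulus $1$ on $\R$. So we can write it as $e^{iY_u(\varphi)}$, with $Y_u$ real analytic on $\R$. Let $\im\varphi\downarrow0$ in \eqref{ineq1} and \eqref{ineq2}, and then let $x\to0$ or $x\to k_j$. For real $\varphi$, we obtain
\begin{gather}
-(p-2)\le\frac{dY_u}{d\varphi}\le0,\qquad\frac d{d\varphi}P_\varphi'(0)\ge0,\label{mono}\\
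\frac{dk_j}{d\varphi}\ge\frac{c^2\|w_j\|^2}{\|\psi_K\|^2}\quad\text{for each positive zero $k_j$ at a regular point.}\label{speed}
\end{gather}

Near a real point $\varphi_0$, we multiply $P_\varphi$ by the power of $\varphi-\varphi_0$ which makes it holomorphic and nonzero at $\varphi_0$. We denote the result by $\widehat P(z,\varphi)$, and we say that {\it $P$ vanishes at $(x_0,\varphi_0)$} if $\widehat P(x_0,\varphi_0)=0$. Note that $P$ vanishes at $(0,\varphi_0)$ exactly when $P_\varphi$ has a pole at $\varphi_0$. We use the same terminology for $\tP$.

\begin{lemma}\label{lem:curves}
Suppose that $P$ vanishes at $(x_0,\varphi_0)\in[0,\infty)\times\R$. For $x\ge0$ near $x_0$, all complex zeros of $\widehat P(x,\cdot)$ near $\varphi_0$ are real. They are given by finitely many continuous, strictly increasing functions of $x$, whose graphs pass through $(x_0,\varphi_0)$. The same holds for $\tP$, with strictly decreasing functions.
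\end{lemma}

\begin{proof}
By Proposition~\ref{prop:branch}(iii) and the Weierstrass preparation theorem, these zeros are finitely many Puiseux series $g(x)$. They are nonconstant, since $\widehat P(\cdot,\varphi_0)\ne0$. For $x\ne x_0$ near $x_0$, the function $\varphi\mapsto P_\varphi'(x)/P_\varphi(x)$ has a pole at $g(x)$, whose residue is a positive multiple of $-g'(x)$. This function is real on $\R$. By \eqref{ineq2}, it has a nonnegative imaginary part for $\im\varphi>0$. So its poles are real and its residues are negative. The statement about $\tP$ follows by symmetry.
\end{proof}

\section{Anyon exclusion principle}\label{sec:excl}

We keep the assumption $\theta=2\pi/p$. Our first aim is to show that a polynomial $P$ without positive zeros gives a contribution of a definite sign, both to the eigenvalue and to the Bethe equation of a frozen zero. The second contribution is the phase $Y_u$. It is defined only modulo $2\pi$, and we will fix it by counting the positive zeros of $\tP$.

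Fix a branch, and put
$$G(z,\varphi):=\frac{\sin(p\varphi/2)}{\sin(\varphi/2)}\,P_\varphi(z)\tP_\varphi(z).$$
By \eqref{sum},
\begin{equation}\label{G}
G(z,\varphi)=P_\varphi(z)^2\sum_{m=0}^{p-1}e^{i(\frac{p-1}2-m)\varphi}\frac{\Delta(q^mz)}{P_\varphi(q^mz)P_\varphi(q^{m+1}z)}.
\end{equation}
The right hand side does not change if we replace $P_\varphi$ by $\widehat P$. Hence $G$ is holomorphic near every real $\varphi$. Locally, it is the product of the normalized $P$, the normalized $\tP$, and a holomorphic function of $\varphi$.

The zeros of $G(0,\cdot)$ are simple, and they form the set $\theta\Z\setminus2\pi\Z$. By Lemma~\ref{lem:curves} and periodicity, the real zeros of $G(x,\cdot)$, counted with multiplicity, can be listed as continuous functions of $x\ge0$,
$$\dots\le g_{-1}(x)\le g_0(x)\le g_1(x)\le\dots,\qquad g_0(0)=\theta,\qquad g_{i+r(p-1)}=g_i+2\pi r.$$
We define
$$I(x,\varphi):=\max\{i\mid g_i(x)\le\varphi\}.$$
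The number $I(0,\varphi)$ does not depend on the branch, and it is $0$ for $\theta\le\varphi<2\theta$.

Suppose that $\varphi\notin\theta\Z$, that $P_\varphi$ has no zeros in $[0,u]$, and that the zeros of $\tP_\varphi$ in $(0,u]$ are simple. Let $\nu(u)$ be their number. Then
\begin{equation}\label{count}
I(u,\varphi)=I(0,\varphi)+\nu(u).
\end{equation}
Indeed, by Lemma~\ref{lem:curves}, each such zero lies on a decreasing graph. It is also a simple zero in the variable $\varphi$, since otherwise there would be nonreal zeros for nearby real $x$.

For a position $u$, we now define
\begin{align}
\Theta_u(\varphi)&:=(p-1)\varphi+X(u)+Y_u(\varphi),\notag\\
\mathcal D_u(\varphi)&:=Y_u(\varphi)+2\pi\Big(I(u,\varphi)-\Big\lfloor\frac{\Theta_u(\varphi)-\pi}{2\pi}\Big\rfloor\Big).\label{D}
\end{align}
The function $\mathcal D_u$ does not change if we add $2\pi$ to $Y_u$, and it has the period $2\pi r$.

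\begin{lemma}\label{lem:D}
{\rm(i)} Suppose that $P$ does not vanish at $(u,\varphi)$ for $\varphi$ in an interval. Then both terms on the right hand side of \eqref{D} are nonincreasing on this interval.

{\rm(ii)} If $N=0$, then $\mathcal D_u=0$.
\end{lemma}

\begin{proof}
(i) By \eqref{mono}, $Y_u$ is nonincreasing and $\Theta_u'\ge1$. At $z=u$, only the terms $m=0$ and $m=p-1$ of \eqref{G} survive. Hence
\begin{equation}\label{Gu}
G(u,\varphi)\,\widehat P(qu,\varphi)=\widehat P(u,\varphi)\,\Delta(u)\,e^{i(p-1)\varphi/2}\big(1+e^{-i\Theta_u(\varphi)}\big).
\end{equation}
So each zero of $G(u,\cdot)$ in the interval is simple, and $\Theta_u\in\pi+2\pi\Z$ there. Thus, whenever $I(u,\cdot)$ jumps, it jumps by $1$, and so does the integer part in \eqref{D}.

(ii) Here $P=1$, and we take $Y_u=0$ and $r=1$. By \eqref{G}, the numbers $e^{ig_i(x)}$, $0\le i\le p-2$, are the roots of the polynomial $\sum_m\Delta(q^mx)\tau^{p-1-m}$ in $\tau$. Their product is $(-1)^{p-1}e^{-iX(x)}$. By continuity from $x=0$,
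$$\sum_{i=0}^{p-2}g_i(x)=(p-1)\pi-X(x).$$
By \eqref{Gu}, there is an integer $i_0$ such that $(p-1)g_i(u)+X(u)=(2i+2i_0+1)\pi$ for all $i$. Summing over $0\le i\le p-2$, we get $i_0=0$. This means that $\mathcal D_u=0$.
\end{proof}

We call a Bethe pair {\it admissible} if $\varphi\in\R\setminus\theta\Z$, $P$ is separated, and the positive zeros of $\tP$ are simple. Regular pairs with real $\varphi$ are admissible, and freezing preserves admissibility. Suppose that the pair is admissible and that $P$ has no zeros in $[0,u]$. By \eqref{count}, $\mathcal D_u$ then depends only on the pair and on $\varphi$, and not on the branch through the pair. If we freeze a zero $k>u$, then $\nu(u)$ does not change, $X(u)$ increases by $\Phi(u/k)$, and $Y_u$ decreases by $\Phi(u/k)$. Therefore
\begin{equation}\label{freezeD}
\text{freezing a zero $k>u$ decreases $\mathcal D_u$ by $\Phi(u/k)$.}
\end{equation}

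\begin{proposition}\label{prop:sign}
Let $(P,\tP)$ be an admissible Bethe pair, and suppose that $P$ has no positive zeros. Then $P'(0)\ge0$, and $\mathcal D_u\le0$ for every position $u$.
\end{proposition}

\begin{proof}
We use induction on $N=\deg P$, for all chains at once. The case $N=0$ is Lemma~\ref{lem:D}(ii). Let $N\ge1$, let $\varphi_0$ be the given value of $\varphi$, and take a branch through the pair.

We claim that $P$ vanishes at some point of $[0,\infty)\times\R$. Otherwise, by Lemma~\ref{lem:D}(i), each periodic function $\mathcal D_{u_l}$ is a sum of two nonincreasing functions. So each $Y_{u_l}$ is constant. On the other hand, the product of all the Bethe equations \eqref{bethe} is
$$(\tau q^N)^N=\prod_j\frac{A_0(k_j)}{D_0(k_j)}=\prod_lq^{-2N}e^{-iY_{u_l}(\varphi)},$$
and its left hand side is not constant. This proves the claim.

By periodicity, there are such points with $\varphi<\varphi_0$. Let $\varphi_*\le\varphi_0$ be the supremum of their values of $\varphi$. Then $P$ does not vanish on $[0,\infty)\times\{\varphi_*\}$. For $\varphi_*=\varphi_0$ this is our assumption. For $\varphi_*<\varphi_0$, Lemma~\ref{lem:curves} would give a zero with a larger $\varphi$.

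Fix $R>\max_lu_l$. By compactness, $P$ does not vanish on $[0,R]\times[\varphi_*-\varepsilon,\varphi_0]$ for some $\varepsilon>0$. By the definition of $\varphi_*$ and Lemma~\ref{lem:curves}, the interval $(\varphi_*-\varepsilon,\varphi_*)$ contains a subinterval on which $P_\varphi$ has a positive zero. Choose a regular point $\varphi_1$ in this subinterval. All positive zeros of $P_{\varphi_1}$ exceed $R$. Freezing them, we get an admissible pair to which the induction hypothesis applies. Using \eqref{mono}, Lemma~\ref{lem:D}(i) and \eqref{freezeD}, we conclude that
$$P'_{\varphi_0}(0)\ge P_{\varphi_1}'(0)\ge-N/R,\qquad\mathcal D_u(\varphi_0)\le\mathcal D_u(\varphi_1)\le N\Phi(u/R).$$
It remains to let $R\to\infty$.
\end{proof}

\begin{theorem}[Exclusion principle]\label{thm:excl}
Let $q=e^{2\pi i/p}$ with an integer $p\ge3$. For each unit vector $h\in L^2(\R^d)$ and each $n\ge1$, the norm of $a^+(h)a^-(h)$ on the $n$-particle space is
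$$\mathsf M_n=1+2\sin\theta\sum_{j=1}^{n-1}\frac1{k_j^{(n-1)}}.$$
\end{theorem}

\begin{proof}
We know that $\mathsf M_n$ is in the spectrum and increases with $n$. By Theorem~\ref{thm:spec}, it suffices to take a reduced Baxter polynomial $P^\circ$ of degree $N\ge1$ with $\lambda(P^\circ)>0$, and to prove that $\lambda(P^\circ)\le\mathsf M_{N+1}$.

{\it Step 1: passing to a chain.} Let $\mathbb B$ be a small closed ball around $P^\circ$ in the space of polynomials $P$ of degree $N$ with $P(0)=1$. All $P\in\mathbb B$ are reduced, and their zeros lie in a fixed compact set which does not contain $0$. Consider the remainder of $e^{iz}P(\bar qz)+qP(qz)$ on division by $P$. It is a holomorphic map from a neighborhood of $\mathbb B$ to $\C^N$. Its zeros are reduced Baxter polynomials, so they form a countable analytic set. Shrinking $\mathbb B$, we may assume that $P^\circ$ is the only zero in $\mathbb B$.

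Take a dilute chain of capacity $p-2$ with $L$ large. By \eqref{limAD}, $A_0/D_0$ is close to $e^{iz}$. By Rouch\'e's theorem in several variables, \eqref{div} has a solution in $\mathbb B$ for each $\tau$ near $q$. For $\tau\neq q$, it gives a Bethe pair by Lemma~\ref{lem:alg}(ii). There are finitely many branches, so one of them satisfies $P_\varphi\in\mathbb B$ along a sequence $\varphi\downarrow\theta$. On this branch, $P_\varphi$ is holomorphic at $\theta$, and $P_\theta\in\mathbb B$.

{\it Step 2: the zeros of $\tP$.} The coefficient of $z$ in \eqref{wr} gives
$$(1-q\tau)P_\varphi'(0)+(q-\tau)\tP_\varphi'(0)=(1-\tau)\Delta'(0),\qquad(1-\bar q)\Delta'(0)=iX'(0).$$
If $\tP_\varphi$ were holomorphic at $\theta$, we would get $X'(0)-2\sin\theta\,P_\theta'(0)=0$. But this number is close to $\lambda(P^\circ)>0$ when $\mathbb B$ is small and $L$ is large. So $\tP_\varphi$ has a pole at $\theta$. Its leading coefficient $\tP_*$ satisfies
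$$P_\theta(z)\tP_*(qz)=qP_\theta(qz)\tP_*(z).$$
As $P_\theta$ is reduced, $\tP_*$ vanishes at every zero of $P_\theta$.

{\it Step 3: the positive zeros do not collide.} For $\varphi$ slightly larger than $\theta$, the pair is regular. Let $k_1(\varphi)<\dots<k_s(\varphi)$ be the positive zeros of $P_\varphi$. We claim that each limit $k_j(\theta)$ is a simple zero of $P_\theta$. Suppose that its multiplicity is $m\ge2$. Then $m-1$ other zeros of $P_\varphi$ lie within a distance $O((\varphi-\theta)^{1/m})$ of $k_j(\varphi)$. The numerators of all the factors $f(k_j,k_i)$ stay away from $0$, because $P_\theta$ is reduced. For large $L$, so do $A_0(k_j)$ and, by Lemmas~\ref{lem:nonzero} and~\ref{lem:limit}(i), $\|\psi_{K\setminus k_j}\|$. So \eqref{speed} gives
$$\frac{dk_j}{d\varphi}\ge\text{const}\cdot(\varphi-\theta)^{-2(m-1)/m}\ge\frac{\text{const}}{\varphi-\theta}.$$
This is impossible, since $k_j(\varphi)$ is bounded.

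Thus $k_1(\theta)<\dots<k_s(\theta)$. By Step~2 and Lemma~\ref{lem:curves}, for $\varphi$ slightly larger than $\theta$, the polynomial $\tP_\varphi$ has a zero just to the left of each $k_j(\theta)$, while $k_j(\varphi)>k_j(\theta)$. Therefore
\begin{equation}\label{nu}
\nu(k_j(\varphi))\ge j,\qquad j=1,\dots,s.
\end{equation}

{\it Step 4: freezing.} Fix such a $\varphi$ with $0<p(\varphi-\theta)<2\pi$ and $\varphi<2\theta$, and freeze $k_1,\dots,k_s$. We get an admissible pair whose first polynomial has no positive zeros. For the new chain, the function $X$ is replaced by
$$Z(x):=X(x)+\sum_{i=1}^s\Phi(x/k_i).$$
Condition \eqref{div} for $P_\varphi$ at $z=k_j$ says that $e^{iZ(k_j)+iY_{k_j}}=-\tau$, where $Y_{k_j}$ refers to the new pair. So we may take $Y_{k_j}=\varphi+\pi-Z(k_j)$. Then $\Theta_{k_j}=p\varphi+\pi$, and the integer part in \eqref{D} equals $1$. By \eqref{count} and Proposition~\ref{prop:sign},
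$$0\ge\mathcal D_{k_j}=\varphi+\pi-Z(k_j)+2\pi\big(\nu(k_j)-1\big).$$
Together with \eqref{nu}, this gives $Z(k_j)\ge(2j-1)\pi+\theta$.

Let $\varepsilon>0$. If $L$ is large, then $X(k_j)\le(1+\varepsilon)k_j$ for all $j$. So Proposition~\ref{prop:positive} gives $(1+\varepsilon)k_j\ge k_j^{(N)}$. Using the first statement of Proposition~\ref{prop:sign}, we obtain
$$-P_\varphi'(0)\le\sum_{j=1}^s\frac1{k_j}\le(1+\varepsilon)\sum_{j=1}^N\frac1{k_j^{(N)}}.$$
Finally, let $\varphi\downarrow\theta$, let $\varepsilon\to0$, and shrink $\mathbb B$ to $P^\circ$.
\end{proof}

\begin{remark}
We conjecture that Theorem~\ref{thm:excl} holds for all $\theta\in(0,\pi)$. For $n=2$ this follows from the example in Section~\ref{sec:spec}. Our proof does not cover the general case. A positive zero corresponds to the parameter $\alpha=q/k$, for which $\mu_n$ is a positive multiple of $[n+1][n+2]$. Unless $\theta=2\pi/p$, this sequence takes a negative value before it vanishes.
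\end{remark}

\section{Large number of anyons}\label{sec:large}

We return to an arbitrary $\theta\in(0,\pi)$, and put
$$\kappa:=\frac\theta\pi,\qquad\beta:=\frac\kappa2,\qquad\rho:=\frac1{2-\kappa}\in\Big(\frac12,1\Big).$$
Let $\mathcal E_1<\mathcal E_2<\cdots$ be the eigenvalues of
\begin{equation}\label{osc}
-\frac{d^2}{dx^2}+x^{2M}+\frac3{4x^2}\quad\text{in }L^2(0,\infty),\qquad M:=\frac1\beta-1>1 .
\end{equation}

\begin{theorem}\label{thm:asym}
There is a constant $\varsigma>0$ such that $N^{1-\kappa}k_j^{(N)}\to\varsigma\,\mathcal E_j$ as $N\to\infty$, for each $j$. Furthermore, $\mathsf M_n/n^{1-\kappa}\to C_\kappa$, where
$$C_\kappa=\frac{2\,\Gamma(1+\frac\kappa2)^2\,\Gamma(\frac{3-\kappa}2)}{\sqrt\pi\,\kappa^\kappa\,\Gamma(1-\frac\kappa2)}\left(\frac{\Gamma(\frac32-\rho)\,\Gamma(1+\rho)}{\Gamma(2-\rho)\,\Gamma(\frac12+\rho)}\right)^{2-\kappa}.$$
In particular, for $q=e^{2\pi i/p}$, the largest occupation number of $n$ anyons is asymptotic to $C_{2/p}\,n^{1-2/p}$.
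\end{theorem}

Note that $C_\kappa\to1$ both as $\kappa\to0$ and as $\kappa\to1$, in agreement with the values $n$ for bosons and $1$ for fermions.

We first find the limiting distribution of the roots. Consider the positive operator
$$(\mathcal Kv)(x):=\frac1{2\pi}\int_0^\infty\Phi'(y)\,v(x/y)\,dy,\qquad x>0 .$$
For $|\re s|<1$, it multiplies $x^s$ by $\widehat{\mathcal K}(s):=\sin(\pi(1-\kappa)s)/\sin(\pi s)$. In particular, its norm on bounded functions is $1-\kappa$. So there is a unique bounded function $v$ such that
\begin{equation}\label{obst}
v(x)=\min\Big(1,\ \frac x{2\pi}+(\mathcal Kv)(x)\Big).
\end{equation}

\begin{lemma}\label{lem:WH}
As $x\to0$, we have $v(x)\sim c_1x^\rho$, where
$$c_1:=\frac{2\,\Gamma(\frac32-\rho)}{\sqrt\pi\,\Gamma(2-\rho)}\,B^{-\rho},\qquad B:=\frac{4\pi^{3/2}}{\Gamma(\beta)\Gamma(\frac32-\beta)}.$$
\end{lemma}

\begin{proof}
Iterating \eqref{obst} from $0$, we see that $v$ is nonnegative and nondecreasing. Fix $\varepsilon>0$ so small that $\widehat{\mathcal K}(\varepsilon)<1$ and $\varepsilon<\rho$. For large $C$, the iteration preserves the bound $v(x)\le Cx^\varepsilon$. There is $x_*>0$ such that $v=1$ on $[x_*,\infty)$, while $v=x/2\pi+\mathcal Kv$ on $(0,x_*)$. The function $\sigma(x):=xv'(x)$ vanishes for $x>x_*$. It is $O(x^\varepsilon)$, because $|x(\mathcal Kv)'|\le\text{const}\cdot\mathcal Kv$. We have
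$$\sigma-\mathcal K\sigma=\frac x{2\pi}\,\chi_{(0,x_*)}+\eta ,$$
where $\eta$ vanishes for $x<x_*$ and is $O(1/x)$. We solve this equation by the Wiener--Hopf method.

Put $\widehat\sigma(s):=\int_0^\infty\sigma(x)(x/x_*)^{-s}\,dx/x$, and define $\widehat\eta$ in the same way. These functions are holomorphic for $\re s<\varepsilon$ and $\re s>-1$, respectively. They tend to $0$ at infinity in the closed left and right half-planes, respectively. By the reflection formula, $1-\widehat{\mathcal K}(s)=H(s)H(-s)$, where
$$H(s):=\frac{\sqrt{2\pi\beta}\ \omega^s\,\Gamma(1+s)}{\Gamma(1+\beta s)\,\Gamma(\frac12+(1-\beta)s)},\qquad\omega:=\beta^\beta(1-\beta)^{1-\beta}.$$
The function $H$ is holomorphic and has no zeros for $\re s>-\rho$. By Stirling's formula, it tends to $1$ at infinity in $\re s\ge0$ and in every vertical strip. For $|\re s|<\varepsilon$, the equation becomes
$$H(-s)\widehat\sigma(s)-\frac{x_*}{2\pi(1-s)H(1)}=\frac{\widehat\eta(s)}{H(s)}+\frac{x_*}{2\pi(1-s)}\Big(\frac1{H(s)}-\frac1{H(1)}\Big).$$
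The two sides define an entire function which tends to $0$ at infinity, so both vanish. Since $\widehat\sigma(0)=1$, we get $x_*=2\pi H(0)H(1)=\omega B$. Hence, for $0<\re s<\varepsilon$,
$$\int_0^\infty v(x)x^{-s}\frac{dx}x=\frac{x_*^{-s}H(0)}{s(1-s)H(-s)}=\frac{B^{-s}\,\Gamma(1-\beta s)\,\Gamma(\frac12-(1-\beta)s)}{\sqrt\pi\,s\,\Gamma(2-s)}.$$
This function is $O(|s|^{-2})$ in vertical strips. Its first pole with $\re s>0$ is at $s=\rho$, with principal part $c_1/(\rho-s)$. Mellin inversion gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $v_N(x)$ be the number of roots $k_j^{(N)}\le x$. We have $\sum_i\Phi(x/k_i^{(N)})=2\pi(\mathcal Kv_N)(x)$. So \eqref{logbethe} gives
$$\Big|v_N(x)-\min\Big(N,\ \frac x{2\pi}+(\mathcal Kv_N)(x)\Big)\Big|\le1 .$$
Comparing this with \eqref{obst}, and using $\|\mathcal K\|=1-\kappa$, we get $|v_N(x)-Nv(x/N)|\le1/\kappa$ for all $x$. Put $e_j^{(N)}:=N^{1-\kappa}k_j^{(N)}$. Then
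\begin{equation}\label{cnt}
\big|\#\{j\mid e_j^{(N)}\le y\}-Nv(yN^{-1/\rho})\big|\le1/\kappa .
\end{equation}
By Lemma~\ref{lem:WH}, $Nv(yN^{-1/\rho})$ tends to $c_1y^\rho$ and is at most $\text{const}\cdot y^\rho$. So $e_j^{(N)}$ is bounded in $N$ for each $j$. Moreover, $e_j^{(N)}\ge\text{const}\cdot j^{1/\rho}$ for all $j$ larger than a fixed number, uniformly in $N$. Since $1/\rho>1$, this bound allows us to pass to the limit in all the sums below.

Take a subsequence along which $e_j^{(N)}\to e_j\ge0$ for all $j$. By \eqref{cnt}, $e_j\sim(j/c_1)^{1/\rho}$. Suppose that exactly $m\ge1$ of the $e_j$ vanish. Adding the first $m$ equations \eqref{logbethe} and passing to the limit, we get $m^2(\pi-\theta)=m^2\pi+m\theta$, which is false. So all $e_j$ are positive, and
\begin{equation}\label{inf}
\sum_{i=1}^\infty\Phi(e_j/e_i)=(2j-1)\pi+\theta,\qquad j\ge1 .
\end{equation}

We now use the following result of Dorey, Dunning and Tateo \cite[Section~2 and Appendix~B]{DDT}, with their parameters $\alpha=0$ and $l=\frac12$. For the operator \eqref{osc}, the product $F(z):=\prod_j(1-z/\mathcal E_j)$ satisfies
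$$q^{-1/2}F(\bar qz)+q^{1/2}F(qz)=\Sigma(z)F(z),$$
where $\Sigma$ is an entire function without positive zeros. Thus, for $x>0$, the increasing function $\sum_i\Phi(x/\mathcal E_i)$ takes a value in $\pi+\theta+2\pi\Z$ exactly when $x$ is an eigenvalue. This means that $(\mathcal E_j)$ also satisfies \eqref{inf}. By Weyl's law, $\mathcal E_j\sim(j/c_0)^{1/\rho}$, where
$$c_0=\frac1\pi\int_0^1\sqrt{1-x^{2M}}\,dx=\frac{\Gamma(\frac12+\rho)}{2\sqrt\pi\,\Gamma(1+\rho)}.$$
So $e_j/\mathcal E_j\to\varsigma:=(c_0/c_1)^{1/\rho}$. If this sequence were not constant, it would attain a maximum or a minimum at some $j$. As $\Phi$ is strictly increasing, the two sums in \eqref{inf} would then differ for this $j$. Hence $e_j=\varsigma\mathcal E_j$ for all $j$. This proves the first statement, and it also shows that
\begin{equation}\label{last}
\frac{\mathsf M_n}{n^{1-\kappa}}\to2\sin\theta\,\Big(\frac{c_1}{c_0}\Big)^{1/\rho}\sum_j\frac1{\mathcal E_j}.
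\end{equation}

The last sum is the trace of the inverse of \eqref{osc}. The Green function of this operator on the diagonal is $\beta x\,I_\beta(\beta x^{1/\beta})K_\beta(\beta x^{1/\beta})$, where $I_\beta$ and $K_\beta$ are the modified Bessel functions. Hence
$$\sum_j\frac1{\mathcal E_j}=\beta^{2-2\beta}\int_0^\infty y^{2\beta-1}I_\beta(y)K_\beta(y)\,dy=\beta^{2-2\beta}\,\frac{\Gamma(\beta)\Gamma(2\beta)\Gamma(\frac12-\beta)}{4\sqrt\pi}.$$
We substitute this into \eqref{last}. The reflection and duplication formulas give
$$\sin(2\pi\beta)\,\Gamma(2\beta)\,\Gamma(\tfrac12-\beta)=\frac{2^{2\beta}\pi^{3/2}}{\Gamma(1-\beta)},$$
and we obtain the stated value of $C_\kappa$. The last statement follows from Theorem~\ref{thm:excl}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avila} Avila, A.: Convergence of an exact quantization scheme. Comm. Math. Phys. {\bf 249} (2004), 305--318.

\bibitem{BB} Basu-Mallick, B., Bhattacharyya, T.: Algebraic Bethe ansatz for a quantum integrable derivative nonlinear Schr\"odinger model. Nuclear Phys. B {\bf 634} (2002), 611--627.

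\bibitem{BGK} Batchelor, M.T., Guan, X.-W., Kundu, A.: One-dimensional anyons with competing $\delta$-function and derivative $\delta$-function potentials. arXiv:0805.1770.

\bibitem{BLZ} Bazhanov, V.V., Lukyanov, S.L., Zamolodchikov, A.B.: Spectral determinants for Schr\"odinger equation and $Q$-operators of conformal field theory. J. Stat. Phys. {\bf 102} (2001), 567--576.

\bibitem{BLW} Bo\.zejko, M., Lytvynov, E., Wysocza\'nski, J.: Noncommutative L\'evy processes for generalized (particularly anyon) statistics. Comm. Math. Phys. {\bf 313} (2012), 535--569.

\bibitem{BS} Bo\.zejko, M., Speicher, R.: An example of a generalized Brownian motion. Comm. Math. Phys. {\bf 137} (1991), 519--531.

\bibitem{CM} Conti, R., Masoero, D.: On solutions of the Bethe Ansatz for the Quantum KdV model. arXiv:2112.14625.

\bibitem{DDT} Dorey, P., Dunning, C., Tateo, R.: Spectral equivalences, Bethe Ansatz equations, and reality properties in $\mathcal{PT}$-symmetric quantum mechanics. J. Phys. A {\bf 34} (2001), 5679--5704.

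\bibitem{DT} Dorey, P., Tateo, R.: Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations. J. Phys. A {\bf 32} (1999), L419--L425.

\bibitem{FM} Fabricius, K., McCoy, B.M.: Bethe's equation is incomplete for the XXZ model at roots of unity. J. Stat. Phys. {\bf 103} (2001), 647--678.

\bibitem{GM} Goldin, G.A., Majid, S.: On the Fock space for nonrelativistic anyon fields and braided tensor products. J. Math. Phys. {\bf 45} (2004), 3770--3787.

\bibitem{GS} Goldin, G.A., Sharp, D.H.: Diffeomorphism groups, anyon fields, and $q$ commutators. Phys. Rev. Lett. {\bf 76} (1996), 1183--1187.

\bibitem{Gutkin} Gutkin, E.: Bethe ansatz and the generalized Yang--Baxter equations. Ann. Physics {\bf 176} (1987), 22--48.

\bibitem{Hagendorf} Hagendorf, C.: Spin chains with dynamical lattice supersymmetry. J. Stat. Phys. {\bf 150} (2013), 609--657.

\bibitem{IK} Izergin, A.G., Korepin, V.E.: The quantum inverse scattering method approach to correlation functions. Comm. Math. Phys. {\bf 94} (1984), 67--92.

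\bibitem{Korepin} Korepin, V.E.: Calculation of norms of Bethe wave functions. Comm. Math. Phys. {\bf 86} (1982), 391--418.

\bibitem{KBI} Korepin, V.E., Bogoliubov, N.M., Izergin, A.G.: Quantum Inverse Scattering Method and Correlation Functions. Cambridge University Press, 1993.

\bibitem{LM} Liguori, A., Mintchev, M.: Fock representations of quantum fields with generalized statistics. Comm. Math. Phys. {\bf 169} (1995), 635--652.

\bibitem{LS} Lundholm, D., Solovej, J.P.: Hardy and Lieb--Thirring inequalities for anyons. Comm. Math. Phys. {\bf 322} (2013), 883--908.

\bibitem{MPC} Marmorini, G., Pepe, M., Calabrese, P.: One-body reduced density matrix of trapped impenetrable anyons in one dimension. arXiv:1605.00838.

\bibitem{MLP} Miao, Y., Lamers, J., Pasquier, V.: On the Q operator and the spectrum of the XXZ model at root of unity. arXiv:2012.10224.

\bibitem{PS} Pronko, G.P., Stroganov, Yu.G.: Bethe equations `on the wrong side of the equator'. J. Phys. A {\bf 32} (1999), 2333--2340.

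\bibitem{SC} Santachiara, R., Calabrese, P.: One-particle density matrix and momentum distribution function of one-dimensional anyon gases. J. Stat. Mech. (2008), P06005.

\bibitem{TV} Tarasov, V., Varchenko, A.: Completeness of Bethe vectors and difference equations with regular singular points. Internat. Math. Res. Notices (1995), no.~13, 637--669.

\bibitem{Voros} Voros, A.: Exact quantization condition for anharmonic oscillators (in one dimension). J. Phys. A {\bf 27} (1994), 4653--4661.

\bibitem{YY} Yang, C.N., Yang, C.P.: One-dimensional chain of anisotropic spin-spin interactions.~I. Phys. Rev. {\bf 150} (1966), 321--327.

\end{thebibliography}

\end{document}
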